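\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\pr}{\par\vspace{2mm}\noindent{\bf [Proof]}\quad}
\newcommand{\prend}{\hfill\rule[-2pt]{3pt}{6pt}\par\vspace{3mm}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Span}{\mathrm{Span}_{\C}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prn}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{rmk}{Remark}

\begin{document}
\title{A short proof of the $C_2$-cofiniteness of cyclic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Miyamoto's theorem that the fixed point subalgebra of a
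simple $C_2$-cofinite vertex operator algebra of CFT-type under an automorphism of
finite order is $C_2$-cofinite. The tools are rational correlation functions and
linear algebra. The method also shortens the proof of Riesen's extension of this
theorem to all finite groups.
\end{abstract}

\section{Introduction}
Vertex operator algebras (VOAs), which go back to Borcherds \cite{B}, describe the
chiral part of a conformal field theory. A VOA $(V,Y,\1,\omega)$ has a grading
$V=\bigoplus_{d\in\Z}V_d$ by finite dimensional complex spaces, with $V_d=0$ for
$d\ll0$. We write $Y(a,z)=\sum_m a_mz^{-m-1}$ and $L(-1)=\omega_0$, so that
$\wt(a_mb)=\wt(a)+\wt(b)-m-1$ for homogeneous $a,b$. We say that $V$ is of CFT-type
if $V_0=\C\1$ and there are no negative weights. It is $C_2$-cofinite if
$$C_2(V)=\Span\{a_{-2}b\mid a,b\in V\}$$
has finite codimension. Automorphisms fix $\omega$ and hence preserve weights.

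Since Zhu's work on modular invariance \cite{Z}, $C_2$-cofiniteness has been the
standard finiteness hypothesis on a VOA. Orbifold theory needs it for the fixed point
subalgebra $V^G$ of a finite group $G\le\Aut(V)$. The first cases to be settled were
automorphisms of lattice VOAs of order two \cite{JY} and three \cite{M0}, and
permutation automorphisms of order two \cite{A}. Miyamoto \cite{M1} then obtained the
following result, which is the subject of this paper.

\vspace{3mm}
\noindent{\bf Main Theorem}\quad
{\it If $\sigma$ is an automorphism of finite order $p$ of a simple $C_2$-cofinite
VOA $V$ of CFT-type, then $V^\sigma$ is $C_2$-cofinite.}
\vspace{3mm}

Miyamoto uses the theory of weak modules to show that the $C_2$-quotient of an
eigenspace of $\sigma$ is finitely generated over $\C[L(-1)]$. He excludes a free
summand by studying two involutions on spaces of coefficient functions, and he passes
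from the eigenspaces to $V^\sigma$ by a theorem from another paper. His preprint
\cite{M2} on general finite groups takes the cyclic case as an input.

Recently Riesen \cite{R} determined the associated variety of $V^G$ for any finite $G$
and deduced $C_2$-cofiniteness. His proof has three stages. The first bounds the
weights occurring in a fixed product of fields modulo $(V^G)_{-2}V$, by adjoining
auxiliary fields and computing the support of a module over a polynomial ring. The
second proves that $V^G$ is strongly finitely generated, by applying Noether's bound to
an associated graded algebra. The third proves that the kernel of
$V^G/C_2(V^G)\to V/C_2(V)$ is nilpotent, by a filtration and an argument from
differential invariant theory.

Our main observation replaces the second and third stages. A nonzero correlation
function with the least total weight, and then the fewest variables, is a polynomial
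which vanishes whenever two variables coincide. Such a polynomial cannot be invariant
under translating some of its variables while fixing the rest. In the orbifold setting
this leaves room for at most $p$ variables (Proposition \ref{length}). For a cyclic
group, the first stage reduces to the fact that the indicator vectors of the
$p$-element subsets of $\{1,\dots,n\}$ span $\C^n$ when $n>p$
(Proposition \ref{weight}). Beyond the basic identities of vertex operators, the proof of
Main Theorem quotes only the elementary fact \eqref{simple}.

That proof ends in Section 4. In Section 5 we show that the main observation applies
equally to noncyclic groups, and so recover the following case of
\cite[Corollary 7.1]{R}.

\begin{thm}\label{finite}\quad
If $G$ is a finite group of automorphisms of a simple $C_2$-cofinite VOA $V$ of
CFT-type, then $V^G$ is $C_2$-cofinite.
\end{thm}

\begin{rmk}\label{cft}
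Both theorems hold without the assumption of CFT-type, as is asserted for solvable
groups in \cite[Remark 1]{M1}. We prove this at the end of the paper.
\end{rmk}

Several ingredients come from earlier work, although we include their proofs.
Section 2 is standard; see \cite{FHL} and \cite[Chapter 4]{FB}. Lemma \ref{neutral} is
essentially \cite[Lemma 3.3]{R}, and a case with three fields appears in
\cite[\S4.1]{M2}. The statement of Proposition \ref{weight} is the cyclic case of
\cite[Proposition 4.1]{R}, and the plan of bounding the number of fields and the weight
separately is also found in \cite{R}. Parts (1) and (2) of Lemma \ref{minimal} are a
dual form of the spanning set theorem of Gaberdiel and Neitzke \cite{GN}. What we add is
their combination with Lemma \ref{neutral}, and the proof of Proposition \ref{weight} by
linear algebra.

\section{Correlation functions}
A {\it tuple} is a nonempty sequence $\ba=(a^1,\dots,a^n)$ of homogeneous vectors of
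$V$. Its length is $n$ and its weight is $\wt(\ba)=\sum_i\wt(a^i)$. We identify it with
$a^1\otimes\cdots\otimes a^n\in V^{\otimes n}$.

Let $\xi\in V_d^*$, extended by zero on the other weight spaces. By locality there is
$N\ge0$, independent of $\xi$, such that $(z-w)^N[Y(a^i,z),Y(a^j,w)]=0$ for all $i,j$. Set
$$\Delta=\prod_{i<j}(z_i-z_j),\qquad
F=\Delta^N\,\xi\bigl(Y(a^1,z_1)\cdots Y(a^n,z_n)\1\bigr).$$
The series $F$ does not depend on the order of the vertex operators. Moving
$Y(a^i,z_i)$ next to $\1$ shows that $F$ has no negative power of $z_i$. Counting
weights, we see that $F$ is zero or a homogeneous polynomial with
\begin{equation}\label{degree}
\deg F=d-\wt(\ba)+N\tbinom n2 .
\end{equation}
The {\it correlation function} of $\ba$ is the rational function
$$f_\xi(\ba)=f_\xi(\ba;z_1,\dots,z_n)=F/\Delta^N.$$
Its image in the field $\C((z_1))\cdots((z_n))$ is
$\xi(Y(a^1,z_1)\cdots Y(a^n,z_n)\1)$. Hence it is independent of $N$ and extends
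linearly to all $\ba\in V^{\otimes n}$. It is unchanged when the pairs $(a^i,z_i)$ are
permuted, and we use this symmetry freely.

\begin{lmm}\label{ope}\quad
Let $(a,b,\bc)$ be a tuple, where $\bc$ may be empty. The Laurent expansion of its
correlation function at $x=0$ is
\begin{equation}\label{expansion}
f_\xi(a,b,\bc;\,t+x,t,\bw)=\sum_{m\in\Z}f_\xi(a_mb,\bc;\,t,\bw)\,x^{-m-1}.
\end{equation}
In particular, $f_\xi(a,b,\bc)=0$ implies $f_\xi(a_mb,\bc)=0$ for all $m$.
\end{lmm}

\pr
Translation covariance and the formula $Y(v,t)\1=e^{tL(-1)}v$ give
$$(z-t)^NY(a,z)Y(b,t)\1=e^{tL(-1)}(z-t)^NY(a,z-t)b.$$
Both sides are power series in $z$ and $t$, so we may put $z=t+x$. The right side
becomes $x^N\sum_mY(a_mb,t)\1\,x^{-m-1}$. Apply the vertex operators of $\bc$ and then
$\xi$, and multiply by the remaining factors of $\Delta^N$. The result is
\eqref{expansion} multiplied by $\Delta^N$.
\prend

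\section{General setting}
Let $V$ be a simple $C_2$-cofinite VOA of CFT-type and let $G\le\Aut(V)$ be finite. Set
$$C=\Span\{u_{-2}v\mid u\in V^G,\ v\in V\},\qquad
\Xi_d=\{\xi\in V_d^*\mid \xi(C)=0\}.$$
The space $C$ is graded, and averaging over $G$ maps it onto $C_2(V^G)$. If $\Xi_d=0$,
then $V_d\subseteq C$ and so $(V^G)_d\subseteq C_2(V^G)$. It is therefore enough to prove
\begin{equation}\label{goal}
\Xi_d=0\quad\text{for all sufficiently large }d.
\end{equation}

We call a nonempty set $S\subseteq\{1,\dots,n\}$ {\it neutral} for
$\ba\in V^{\otimes n}$ if $\ba$ is fixed when $G$ acts diagonally on the factors in $S$
and trivially on the others. For example, if $G=\langle\sigma\rangle$ and $\ba$ is a
tuple of eigenvectors, then $S$ is neutral as soon as the eigenvalues indexed by $S$
have product $1$. Write $\partial_i=\partial/\partial z_i$ and
$\partial_S=\sum_{i\in S}\partial_i$.

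\begin{lmm}\label{neutral}\quad
Let $\xi\in\Xi_d$ and let $S$ be neutral for $\ba\in V^{\otimes n}$, with $|S|=k$. If
$N\ge0$ is any integer such that $\Delta^Nf_\xi(\ba)$ is a polynomial, then
$$\partial_S^{\,Nk(n-k)+1}\bigl(\Delta^Nf_\xi(\ba)\bigr)=0.$$
\end{lmm}

\pr
The degree of a rational function in one variable means the degree of its numerator
minus that of its denominator. Let $(u,c^1,\dots,c^l)$ be a tuple with $u\in V^G$. Since
$(L(-1)u)_m=-mu_{m-1}$, we have $u_mV\subseteq C$ for all $m\le-2$. Hence the series
$\xi(Y(u,t)Y(c^1,w_1)\cdots Y(c^l,w_l)\1)$ has no positive power of $t$. Multiplying it
by its denominator, we see that
\begin{equation}\label{infinity}
\deg_t f_\xi(u,c^1,\dots,c^l;\,t,w_1,\dots,w_l)\le0.
\end{equation}

We may assume $S=\{1,\dots,k\}$. Put $z_k=t$ and $z_i=t+x_i$ for $i<k$. In the
coordinates $x_1,\dots,x_{k-1},t,z_{k+1},\dots,z_n$ we have
$\partial_S=\partial/\partial t$. Expand $f_\xi(\ba)$ by Lemma \ref{ope}, successively
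in $x_{k-1},\dots,x_1$. The coefficient of $\prod_ix_i^{-m_i-1}$ is
$f_\xi(\ba';t,z_{k+1},\dots,z_n)$, where $\ba'$ is obtained by applying the map
$$v^1\otimes\cdots\otimes v^k\longmapsto v^1_{m_1}\cdots v^{k-1}_{m_{k-1}}v^k$$
to the first $k$ factors of $\ba$. This map commutes with $G$, so
$\ba'\in V^G\otimes V^{\otimes(n-k)}$. By \eqref{infinity}, every coefficient has degree
at most $0$ in $t$. The polynomial $\Delta^N$ has degree $Nk(n-k)$ in $t$. Therefore the
polynomial $\Delta^Nf_\xi(\ba)$ has degree at most $Nk(n-k)$ in $t$.
\prend

\section{The bounds on length and weight}
Let $0\ne\xi\in\Xi_d$. Some tuple has a nonzero correlation function, since
$f_\xi(a)=\xi(a)$ for $a\in V_d$. Let $s$ be the least weight of such a tuple; it exists
because weights are nonnegative. Let $n$ be the least length of such a tuple of weight
$s$. We call $(s,n)$ the {\it type} of $\xi$. The proof rests on the next lemma.

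\begin{lmm}\label{minimal}\quad
Let $0\neq\xi\in\Xi_d$ have type $(s,n)$, and let $\ba$ be a linear combination of
tuples of weight $s$ and length $n$.
\begin{enumerate}
\item[\rm(1)] If $\ba$ is a tuple with an entry in $C_2(V)$, then $f_\xi(\ba)=0$.
\item[\rm(2)] $f_\xi(\ba)$ is a polynomial divisible by $\Delta$.
\item[\rm(3)] If a proper subset $S$ of $\{1,\dots,n\}$ is neutral for $\ba$, then
$f_\xi(\ba)=0$.
\end{enumerate}
\end{lmm}

\pr
(1) We may assume $\ba=(a_{-2}b,\bc)$ with $a,b$ homogeneous. The tuple $(a,b,\bc)$ has
weight $s-1$, so $f_\xi(a,b,\bc)=0$. Lemma \ref{ope} gives $f_\xi(\ba)=0$.

(2) We may assume $n\ge2$ and $\ba=(a,b,\bc)$. For $m\ge-1$, the tuple $(a_mb,\bc)$ has
weight at most $s$ and length $n-1$, so its correlation function is zero. Thus only
positive powers of $x=z_1-z_2$ occur in \eqref{expansion}, which means that
$(z_1-z_2)^{N+1}$ divides $F=\Delta^Nf_\xi(\ba)$. The same holds for every pair of
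variables, so $\Delta^{N+1}$ divides $F$.

(3) By (2), Lemma \ref{neutral} applies with $N=0$ and gives $\partial_Sf_\xi(\ba)=0$.
So the value of $f_\xi(\ba)$ does not change when a number $t$ is added to all $z_i$
with $i\in S$. Choose $i\in S$ and $j\notin S$, and take $t=z_j-z_i$. Two coordinates now
coincide, and the value is zero by (2).
\prend

For the rest of this section $G=\langle\sigma\rangle$ has order $p$. For $j\in\Z/p\Z$,
let $V^{(j)}$ be the eigenspace of $\sigma$ with eigenvalue $e^{2\pi\sqrt{-1}j/p}$. Fix a
basis of $V$ consisting of homogeneous eigenvectors, and let $X$ be the set of basis
vectors outside $C_2(V)$. Since $C_2(V)$ is graded and of finite codimension, it contains
$V_d$ for all large $d$. Hence $X$ is finite.

\begin{prn}\label{length}\quad
For every $d$ and every nonzero $\xi\in\Xi_d$, there is a tuple $\ba$ of length at most
$p$, with entries in $X$, such that $f_\xi(\ba)\ne0$.
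\end{prn}

\pr
Let $\xi$ have type $(s,n)$. By multilinearity, $f_\xi(\ba)\ne0$ for some tuple $\ba$ of
basis vectors of weight $s$ and length $n$. Its entries lie in $X$ by
Lemma \ref{minimal}(1). Suppose $n>p$, and let $a^i\in V^{(j_i)}$. Two of the $p+1$ sums
$0,\ j_1,\ j_1+j_2,\ \dots,\ j_1+\cdots+j_p$ agree in $\Z/p\Z$. Hence $\{1,\dots,p\}$
contains a set which is neutral for $\ba$, contrary to Lemma \ref{minimal}(3).
\prend

We call $\ba\in V^{\otimes n}$ {\it bounded} if there is $d_0$ such that $f_\xi(\ba)=0$
for all $d>d_0$ and all $\xi\in\Xi_d$. The bounded elements form a subspace of
$V^{\otimes n}$.

Simplicity enters as follows. For $w\in V$, the span of all $a_mw$ is a submodule of $V$
(\cite[Proposition 4.1]{DM}, \cite[Proposition 4.5.6]{LL}). Since $V$ is simple,
\begin{equation}\label{simple}
V=\Span\{a_mw\mid a\in V,\ m\in\Z\}\quad\text{for every }w\ne0.
\end{equation}

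\begin{prn}\label{weight}\quad
Every tuple is bounded.
\end{prn}

\pr
First let $\ba$ have length $n>p$ and all its entries in $V^{(1)}$. Take $N$ as in
Section 2 and set $K=Np(n-p)$. Let $\xi\in\Xi_d$ and $F=\Delta^Nf_\xi(\ba)$. Every
$p$-element set $S$ is neutral for $\ba$, so $\partial_S^{K+1}F=0$ by Lemma \ref{neutral}.
Since $n>p$, each $\partial_i-\partial_j$ is a difference of two such operators
$\partial_S$, and $p\,\partial_i=\partial_S+\sum_{j\in S}(\partial_i-\partial_j)$.
Hence $n$ of the $\partial_S$ form a basis of $\Span\{\partial_1,\dots,\partial_n\}$.
In the dual linear coordinates, $F$ has degree at most $K$ in each variable. If $F\ne0$,
then \eqref{degree} gives $d\le\wt(\ba)+nK$. So $\ba$ is bounded.

We reduce the general case to this one. If $0\ne w\in V^{(j)}$, then \eqref{simple} gives
$$V^{(k)}=\Span\{a_mw\mid a\in V^{(k-j)},\ m\in\Z\}.$$
Thus $\{j\mid V^{(j)}\ne0\}$ is closed under subtraction. It is a subgroup of $\Z/p\Z$,
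and it is the whole group because $\sigma$ has order $p$. We may therefore take $j=k-1$
above. By induction on $k\ge1$, the space $V^{(k)}$ is spanned by products
$$b^1_{m_1}\cdots b^{k-1}_{m_{k-1}}b^k\qquad(b^1,\dots,b^k\in V^{(1)}\text{ homogeneous}).$$
By multilinearity, it is enough to treat a tuple $\ba$ in which every entry is such a
product with $p<k\le2p$. List all the factors of all the entries in a single tuple $\bb$.
It is bounded by the first paragraph. By repeated use of Lemma \ref{ope},
$f_\xi(\bb)=0$ implies $f_\xi(\ba)=0$, so $\ba$ is bounded too.
\prend

\noindent{\bf Proof of Main Theorem}\quad
There are finitely many tuples of length at most $p$ with entries in $X$. By
Proposition \ref{weight}, there is $d_0$ such that all their correlation functions vanish
for $\xi\in\Xi_d$ with $d>d_0$. By Proposition \ref{length}, every such $\xi$ is zero.
This is \eqref{goal}.
\prend

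\section{Finite groups}
Now let $G=\{g_1,\dots,g_r\}$ be any finite subgroup of $\Aut(V)$, with $g_1=1$ and
$r\ge2$. Lemmas \ref{ope}--\ref{minimal} were proved in this generality. We extend the two
propositions by means of two known identities. The first, \eqref{benson}, is Benson's
identity from the proof of Noether's bound (see \cite{F}). The second, \eqref{riesen},
comes from \cite[Lemma 4.2]{R}, and our use of it is a condensed version of the support
argument in \cite[\S4]{R}. We also use that $Y(a,z)b\ne0$ for all nonzero $a,b$ in a
simple VOA \cite[Proposition 11.9]{DL}.

\vspace{3mm}
\noindent{\bf Proof of Theorem \ref{finite}}\quad
Define $X$ as before, using any homogeneous basis of $V$. It suffices to prove
Proposition \ref{length}, with $r$ in place of $p$, and Proposition \ref{weight}.

{\it The length.} Suppose that $\xi$ has type $(s,n)$ with $n>r$, and let $\ba$ be a
tuple of weight $s$ and length $n$ with $f_\xi(\ba)\ne0$. We have
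\begin{equation}\label{benson}
\sum_{h\in G}\Bigl(\bigotimes_{i=1}^r(hg_i^{-1}a^i-a^i)\Bigr)
\otimes a^{r+1}\otimes\cdots\otimes a^n=0,
\end{equation}
since every summand has a zero factor. Expand the tensor product, and group the terms by
the set $S\subseteq\{1,\dots,r\}$ of positions in which $h$ occurs. The group with
$S=\emptyset$ is $(-1)^rr\,\ba$. Every other group is a linear combination of tuples of
weight $s$, and $S$ is neutral for it. Lemma \ref{minimal}(3) gives $f_\xi(\ba)=0$, a
contradiction. So $n\le r$, and the entries can be taken in $X$ by Lemma \ref{minimal}(1).

{\it The weight.} For $2\le i\le r$, choose a homogeneous $c^i$ with
$b^i=c^i-g_ic^i\ne0$, and set $\bb=(b^2,\dots,b^r)$. For any $v\in V^{\otimes k}$,
\begin{equation}\label{riesen}
v\otimes\bb=\sum_{h\in G}hv\otimes\bigotimes_{i=2}^r(hc^i-g_ic^i),
\end{equation}
since the summands with $h\ne1$ vanish. Given a tuple $\ba$, we first show that
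$\ba'=(\ba,\bb,\bb,\bb)$ is bounded. Let $n$ be its length. By a {\it block} we mean the
set of positions of one of the three copies of $\bb$. Choose a locality exponent $N$ which
works for all $G$-translates of the $c^i$ and of the entries of $\ba$, and set $K=Nn^2+1$.

Let $B$ be a block and $T$ a nonempty set of positions disjoint from $B$. Apply
\eqref{riesen} with $v$ the part of $\ba'$ in $T$ and $\bb$ the copy in $B$, and expand
as above. This gives $\ba'=\sum_{S\subseteq B}\ba'_S$, where $T\cup S$ is neutral for
$\ba'_S$. By Lemma \ref{neutral}, for every $\xi\in\Xi_d$ the polynomial
$F=\Delta^Nf_\xi(\ba')$ is killed by $Q_{B,T}(\partial_1,\dots,\partial_n)$, where
$$Q_{B,T}(y_1,\dots,y_n)=\prod_{S\subseteq B}\Bigl(\sum_{i\in T\cup S}y_i\Bigr)^K.$$

Let $\mu$ be the real or the imaginary part of a common zero of all the $Q_{B,T}$. For
each $B$ and $T$ there is $S\subseteq B$ with $\sum_{i\in T}\mu_i=-\sum_{i\in S}\mu_i$.
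Taking $T=\{i\notin B\mid\mu_i>0\}$, if this set is nonempty, we find
$$\sum_{i\notin B,\ \mu_i>0}|\mu_i|\ \le\sum_{i\in B,\ \mu_i<0}|\mu_i|.$$
The same holds with the signs exchanged. Adding the two inequalities, we see that each
block contributes at least half of $\sum_i|\mu_i|$. There are three disjoint blocks, so
$\mu=0$. By the Nullstellensatz, the ideal generated by the $Q_{B,T}$ contains all
monomials of some degree $M$, which does not depend on $\xi$. Hence $\deg F<M$, and
$\ba'$ is bounded by \eqref{degree}.

Finally, let $I$ be the space of all $v\in V$ such that $\ba\otimes v$ is bounded for
every tuple $\ba$. By Lemma \ref{ope}, $I$ is a submodule of $V$, and it contains all
products $v^1_{m_1}\cdots v^{l-1}_{m_{l-1}}v^l$ with $(v^1,\dots,v^l)=(\bb,\bb,\bb)$.
One of these products is nonzero by the result of \cite{DL} quoted above, so $I=V$. Since
$\1\in I$ and $f_\xi(\ba,\1)=f_\xi(\ba)$, every tuple is bounded.
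\prend

\noindent{\bf Proof of Remark \ref{cft}}\quad
We used CFT-type only to know that the least weight $s$ in Section 4 exists. In general,
choose $\kappa\ge0$ with $V_j=0$ for $j<-\kappa$. Let $\xi\in V_d^*$ and let $\ba$ be a
tuple with $f_\xi(\ba)\ne0$. Among the tuples $\bc$ with $f_\xi(\bc)\ne0$ and
$\wt(\bc)\le\wt(\ba)$, take one of least length $n$. The proof of
Lemma \ref{minimal}(2) shows that $f_\xi(\bc)$ is a polynomial divisible by $\Delta$. Hence
$$\tbinom n2\le d-\wt(\bc)\le d+\kappa n.$$
So $n\le n_0$ for some $n_0$ depending only on $d$ and $\kappa$, and
$\wt(\ba)\ge\wt(\bc)\ge-\kappa n_0$. The weights in question are thus bounded below, and
$s$ exists.
\prend

\begin{thebibliography}{FHL}
\bibitem[A]{A} T.~Abe, $C_2$-cofiniteness of 2-cyclic permutation orbifold models,
arXiv:1107.2709.

\bibitem[B]{B} R.~E.~Borcherds, Vertex algebras, Kac--Moody algebras, and the Monster,
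Proc. Natl. Acad. Sci. USA {\bf 83} (1986), 3068--3071.

\bibitem[DL]{DL} C.~Dong and J.~Lepowsky, {\it Generalized Vertex Algebras and Relative
Vertex Operators}, Progr. Math. {\bf 112}, Birkh\"auser, 1993.

\bibitem[DM]{DM} C.~Dong and G.~Mason, On quantum Galois theory, Duke Math. J. {\bf 86}
(1997), 305--321.

\bibitem[F]{F} J.~Fogarty, On Noether's bound for polynomial invariants of a finite
group, Electron. Res. Announc. Amer. Math. Soc. {\bf 7} (2001), 5--7.

\bibitem[FB]{FB} E.~Frenkel and D.~Ben-Zvi, {\it Vertex Algebras and Algebraic Curves},
2nd ed., Math. Surveys Monogr. {\bf 88}, Amer. Math. Soc., 2004.

\bibitem[FHL]{FHL} I.~Frenkel, Y.-Z.~Huang and J.~Lepowsky, On axiomatic approaches to
vertex operator algebras and modules, Mem. Amer. Math. Soc. {\bf 104} (1993), no.~494.

\bibitem[GN]{GN} M.~Gaberdiel and A.~Neitzke, Rationality, quasirationality and finite
W-algebras, Comm. Math. Phys. {\bf 238} (2003), 305--331.

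\bibitem[JY]{JY} P.~Jitjankarn and G.~Yamskulna, $C_2$-cofiniteness of the vertex algebra
$V_L^+$ when $L$ is a non-degenerate even lattice, arXiv:0903.2458.

\bibitem[LL]{LL} J.~Lepowsky and H.~Li, {\it Introduction to Vertex Operator Algebras and
Their Representations}, Progr. Math. {\bf 227}, Birkh\"auser, 2004.

\bibitem[M0]{M0} M.~Miyamoto, A $\Z_3$-orbifold theory of lattice vertex operator algebra
and $\Z_3$-orbifold constructions, arXiv:1003.0237.

\bibitem[M1]{M1} M.~Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models, Comm. Math.
Phys. {\bf 335} (2015), 1279--1286. We refer to the version arXiv:1306.5031.

\bibitem[M2]{M2} M.~Miyamoto, $C_2$-cofiniteness of orbifold models for finite groups,
arXiv:1812.00570.

\bibitem[R]{R} A.~Riesen, Associated varieties of finite-group orbifolds,
arXiv:2611.03611.

\bibitem[Z]{Z} Y.~Zhu, Modular invariance of characters of vertex operator algebras,
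J. Amer. Math. Soc. {\bf 9} (1996), 237--302.
\end{thebibliography}

\end{document}
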